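\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\tn}[1]{{\vert\kern-0.3ex\vert\kern-0.3ex\vert #1\vert\kern-0.3ex\vert\kern-0.3ex\vert}}
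\allowdisplaybreaks

\title[The OTOC of a Wigner matrix in the time domain]{Out-of-time-ordered correlators for Wigner matrices:\\ a short proof in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Henheik computed the \emph{out-of-time-ordered correlator} (OTOC) of two observables evolving under a Wigner matrix, with an error controlled by Schatten norms. Their proof rests on a hierarchy of multi-resolvent local laws. We give a short proof that works directly with the unitary group. One deterministic estimate on the effect of changing a single matrix entry yields both the concentration of the correlator and a scalar Volterra equation for its mean. The only input from random matrix theory is eigenvalue rigidity. We recover the full error bound, for all times and without its exponential prefactor, and we correct a sign in the leading term.
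\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under a chaotic quantum dynamics, two observables that commute initially soon cease to do so. For a Hamiltonian $W$ on $\C^N$ and Hermitian matrices $A,B$, this effect is measured by the \emph{out-of-time-ordered correlator}
\begin{equation}\label{eq:otoc}
\mathcal C_{A,B}(t):=\frac12\big\langle |[A(t),B]|^2\big\rangle=\langle A(t)^2B^2\rangle-\langle A(t)BA(t)B\rangle,
\qquad A(t):=\ee^{-\ii tW}A\ee^{\ii tW},
\end{equation}
where $\langle\cdot\rangle=N^{-1}\Tr$. We refer to \cite{GJW} for the physical background and to \cite{CHLY,VV} for calculations with GUE Hamiltonians.

For a general Wigner matrix $W$, traces of products of time-evolved observables were computed by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2}. Their errors involve operator norms, which are wasteful for observables of small rank. Cipolloni, Erd\H{o}s and Henheik \cite[Theorem~2.2]{CEH} then determined $\mathcal C_{A,B}(t)$ with an error involving only the second and eighth Schatten norms of $A$ and $B$. They deduce this by contour integration from a local law for alternating products of resolvents and observables. That law is proved from a global law, two rounds of master inequalities along a characteristic flow, and a Green function comparison. The comparison needs an isotropic law, for which all three steps are repeated.

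The purpose of this paper is to prove the theorem on the OTOC without this machinery. We resample one entry of $W$ and expand the correlator in a Dyson series. On the time scale $T$, each order of the series brings a factor $N^{-1/2}$ and a time integral of length $T$. The difficulty is that the first few time integrals cannot be afforded. However, the insertions cut the product into pieces, and there are only two kinds of pieces.
\begin{itemize}
\item A piece that contains an observable gains a factor $1/T$ by H\"older's inequality, once the observables are normalised according to the desired error term.
\item A piece without observables is a bare propagator $\ee^{\ii rW}$, whose entries are integrable in $r$ up to times of almost $\sqrt N$.
\end{itemize}
Either kind compensates one time integral. The resulting deterministic estimate, Proposition~\ref{prop:dyson}, gives concentration through the Efron--Stein inequality. It also gives a loop equation for the mean, which we solve explicitly. For times beyond $\sqrt N$ the theorem follows from H\"older's inequality alone. The argument involves no comparison between ensembles, no isotropic law for products, and no correlator of more than four observables. It treats real and complex matrices at the same time.

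The closest earlier work in method is that of Lytova and Pastur \cite{LP1,LP2} and of Lytova \cite{Ly}. They derived Volterra equations for traces and entries of $\ee^{\ii tW}$ at bounded times, and our Lemma~\ref{lem:volterra} is a form of their solution formula. Parraud and Schnelli \cite{PS} also work in the time domain. By interpolation with the GUE they obtain, for much more general products, an error of order $(1+t^4)/N$ for observables of bounded operator norm. Resampling as a substitute for integration by parts goes back to Stein \cite{St}, and here it replaces the cumulant expansion of \cite{KKP}. The weighted Schatten norm below is taken from \cite{CEH}. So is the idea of averaging over the position of the perturbed entry before estimating, which originates in \cite{CEHedge}. What we add is the accounting of time integrals just described. We do not reprove the multi-resolvent local law of \cite{CEH}, which reaches smaller spectral scales than the OTOC theorem requires.

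\subsection*{Notations}
We write $[N]=\{1,\dots,N\}$, and $E^{ab}=\bm e_a\bm e_b^*$ for the matrix units. The normalised Schatten norms are $\|Y\|_p:=\langle|Y|^p\rangle^{1/p}$, and $\|Y\|$ is the operator norm. They are unitarily invariant, increase with $p$ and obey H\"older's inequality. For a random variable, $\|Z\|_{L^p}:=(\E|Z|^p)^{1/p}$. For a function of $a\in[N]$ or of $(a,b)\in[N]^2$, we denote by $\|\cdot\|_{p,\av}$ its $p$-norm under the uniform probability measure on the indices. For example,
\begin{equation}\label{eq:offdiag}
\|Y_{ab}\|_{2,\av}=\|Y_{ba}\|_{2,\av}=N^{-1/2}\|Y\|_2 .
\end{equation}
Integrals $\int_0^t$ are oriented. The convolution $(f*g)(t):=\int_0^tf(t-s)g(s)\,\dd s$, $t\in\R$, is commutative and associative.

Constants in $\lesssim$ and $\OO(\cdot)$ depend only on the moment bounds in Assumption~\ref{ass} and on fixed exponents $p,\xi$, and $N$ is always large. An event has \emph{very high probability} if, for each $D>0$, its probability exceeds $1-N^{-D}$ for $N\ge N_0(D)$. We write $|Z|\prec Z'$, or $Z=\OO_\prec(Z')$, if for each $\xi>0$ we have $|Z|\le N^\xi Z'$ with very high probability, with $N_0$ independent of all times, indices and observables.

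\section{Main results}\label{sec:main}

Let $W=W^*=(w_{ab})$ be a real or complex $N\times N$ random matrix, and put $U(t):=\ee^{\ii tW}$.

\begin{assumption}\label{ass}
The entries $w_{ab}$, $a\le b$, are independent and centred, and $\E|w_{ab}|^2=1/N$ for $a\ne b$. For every $p\in\mathbb N$ there is a constant $C_p$ with $\E|\sqrt Nw_{ab}|^p\le C_p$ for all $N,a,b$.
\end{assumption}

This includes the ensembles of \cite[Assumption~2.1]{CEH}. The entries need not be identically distributed, and $\E w_{ab}^2$ is not prescribed. The leading term of the OTOC is expressed through
\begin{equation}\label{eq:phi}
\varphi(t):=\int_{-2}^2\ee^{\ii tx}\rho_{\rm sc}(x)\,\dd x=\frac{J_1(2t)}{t},\qquad \rho_{\rm sc}(x):=\frac{\sqrt{4-x^2}}{2\pi}.
\end{equation}
This function is real and even, and $|\varphi|\le\varphi(0)=1$. The asymptotics of the Bessel function $J_1$ give $|\varphi(t)|\lesssim(1+|t|)^{-3/2}$, so $\varphi\in L^1(\R)$.

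\begin{theorem}[Asymptotics of the OTOC]\label{thm:otoc}
Let $W$ satisfy Assumption~\ref{ass}. Uniformly in $t\in\R$ and in deterministic Hermitian $A,B\in\C^{N\times N}$ with $\langle A\rangle=\langle B\rangle=0$,
\begin{equation}\label{eq:main}
\begin{split}
\mathcal C_{A,B}(t)={}&\langle A^2\rangle\langle B^2\rangle\big[1-\varphi(t)^2\big]-2\langle AB\rangle^2\varphi(t)^2\big[\varphi(2t)-\varphi(t)^2\big]\\
&+\langle A^2B^2\rangle\varphi(t)^2-\langle ABAB\rangle\varphi(t)^4+\OO_\prec(\mathcal E),
\end{split}
\end{equation}
where
\begin{equation}\label{eq:error}
\mathcal E:=\frac1N\Big(|t|^4\langle A^2\rangle^2+|t|\langle A^8\rangle^{1/2}\Big)^{1/2}\Big(|t|^4\langle B^2\rangle^2+|t|\langle B^8\rangle^{1/2}\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The statement differs from \cite[Theorem~2.2]{CEH} in two respects.
\begin{itemize}
\item[(i)] \emph{[Error term]} The error there is $\mathcal E$ multiplied by $\exp(|t|/N^{1/2-\epsilon})$, printed with $t$ in place of $|t|$. This factor is not needed.
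\item[(ii)] \emph{[Sign]} The term with $\langle AB\rangle^2$ is printed there with a plus sign. The following example shows that this is a slip. Let $N$ be even and $A=B=\mathrm{diag}(1,-1,\dots,1,-1)$. Then $[A(t),A]=-2\ii t(W-AWA)+\OO(t^2\|W\|^2)$, and $\langle(W-AWA)^2\rangle\to2$ in probability. Hence, for small fixed $t\neq0$, we have $\mathcal C_{A,A}(t)=4t^2+\OO(|t|^3)$ with probability tending to one. Since $\varphi(t)=1-t^2/2+\OO(t^4)$, the leading term in \eqref{eq:main} is $4t^2+\OO(t^4)$. With the opposite sign it would be $\OO(t^4)$.
\end{itemize}
\end{remark}

\subsection{Standard inputs}\label{sec:inputs}
The proof quotes three published results.

\smallskip\noindent\textbf{Eigenvalue rigidity} (\cite{EYY}; see \cite[Theorem~2.9]{BK} for our assumptions). Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$, and define $\gamma_i$ by $N\int_{\gamma_i}^2\rho_{\rm sc}=i-\frac12$. Then $|\lambda_i-\gamma_i|\prec N^{-2/3}\min(i,N+1-i)^{-1/3}$. Since $x\mapsto\ee^{\ii sx}$ is $|s|$-Lipschitz, it follows that
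\begin{equation}\label{eq:rigid}
\theta:=\sup_{s\ne0}\frac{|\langle U(s)\rangle-\varphi(s)|}{|s|}\le\frac1N\sum_i|\lambda_i-\gamma_i|+\frac4N\prec\frac1N .
\end{equation}
We use only \eqref{eq:rigid}, which involves neither eigenvectors nor observables. Rigidity is a standard consequence of the single-resolvent local law, which is also an input in \cite{CEH}.

\smallskip\noindent\textbf{Quadratic forms} (\cite[Lemma~B.26]{BS} and Markov's inequality). Let $\bm v$ have independent centred entries with $\E|v_b|^2=1/N$ and $\E|\sqrt Nv_b|^p\le C_p$ for all $p$. For a deterministic matrix $Q$ and a deterministic unit vector $\bm x$,
\begin{equation}\label{eq:ldp}
\big|\bm v^*Q\bm v-N^{-1}\Tr Q\big|\prec N^{-1}(\Tr Q^*Q)^{1/2},\qquad |\bm x^*\bm v|\prec N^{-1/2}.
\end{equation}
The second bound follows from the first with $Q=\bm x\bm x^*$.

\smallskip\noindent\textbf{Efron--Stein inequality for moments} (\cite[Theorem~2]{BBLM}, applied to real and imaginary parts). Let $Z$ be a bounded function of finitely many independent variables. Let $Z_i'$ be its value when the $i$-th variable is replaced by an independent copy, and let $\E'$ be the expectation over the copies. For fixed $p\ge2$,
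\begin{equation}\label{eq:ES}
\|Z-\E Z\|_{L^p}\lesssim\Big\|\Big(\E'\sum_i|Z_i'-Z|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}

\section{Proof of Theorem \ref{thm:otoc}: Four-point function with Schatten norms}\label{sec:four}

Both terms in \eqref{eq:otoc} are values of a single four-point function. We state its asymptotics in Theorem~\ref{thm:four} and then read off Theorem~\ref{thm:otoc}.

\subsection{Preliminaries on the leading term}
For $t,u,s\in\R$ set
\[
\psi(t,u):=\varphi(t+u)-\varphi(t)\varphi(u),\qquad q_u(s):=\int_0^u\varphi(s+r)\varphi(u-r)\,\dd r .
\]

\begin{lemma}[Volterra identity]\label{lem:volterra}
Every $g\in C^1(\R)$ satisfies
\begin{equation}\label{eq:volterra}
g=g(0)\varphi+\varphi*(g'+\varphi*g).
\end{equation}
In particular, $\psi(t,u)=-(\varphi*q_u)(t)$.
\end{lemma}

\begin{proof}
We have $\varphi(t)=\sum_{n\ge0}(-1)^nc_nt^{2n}/(2n)!$ with the Catalan numbers $c_n$. Their recursion $c_{n+1}=\sum_{j=0}^nc_jc_{n-j}$ says that $\varphi'=-\varphi*\varphi$. Differentiating $\varphi*g$ on either factor gives
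\[
g-\varphi*\varphi*g=(\varphi*g)'=g(0)\varphi+\varphi*g',
\]
which is \eqref{eq:volterra}. For $g(s)=\varphi(s+u)$, the equation $\varphi'=-\varphi*\varphi$ gives
\[
g'(s)+(\varphi*g)(s)=-\int_s^{s+u}\varphi(r)\varphi(s+u-r)\,\dd r=-q_u(s),
\]
and the second claim follows.
\end{proof}

\subsection{The four-point function}

\begin{definition}[Weighted Schatten norm]
For $T>0$ let $\tn{A}_T:=T\|A\|_2+T^{1/4}\|A\|_8$.
\end{definition}

This is the norm of \cite[Definition~3.1]{CEH} with $p=8$ and $\ell=T^{-2}$. Interpolating between $p=2$ and $p=8$ by H\"older's inequality, we get
\begin{equation}\label{eq:interp}
\|A\|_p\le T^{-2/p}\,\tn{A}_T,\qquad 2\le p\le8 .
\end{equation}

\begin{theorem}[Four-point function]\label{thm:four}
Let $W$ satisfy Assumption~\ref{ass}. Uniformly in $T>0$, in real times with $|t_1|+\dots+|t_4|\le T$, and in deterministic traceless matrices $A_1,\dots,A_4$,
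\begin{equation}\label{eq:four}
\big|\langle U(t_1)A_1U(t_2)A_2U(t_3)A_3U(t_4)A_4\rangle-M\big|\prec\frac1N\prod_{j=1}^4\tn{A_j}_T,
\end{equation}
where, with $\varphi_j:=\varphi(t_j)$,
\begin{equation}\label{eq:M}
\begin{split}
M:={}&\varphi_1\varphi_2\varphi_3\varphi_4\langle A_1A_2A_3A_4\rangle+\psi(t_1,t_3)\varphi_2\varphi_4\langle A_1A_2\rangle\langle A_3A_4\rangle\\
&+\psi(t_2,t_4)\varphi_1\varphi_3\langle A_2A_3\rangle\langle A_4A_1\rangle .
\end{split}
\end{equation}
\end{theorem}

\subsection{Specialising the times: Proof of Theorem \ref{thm:otoc}}
At $t=0$ the formula \eqref{eq:main} is exact. Otherwise we apply Theorem~\ref{thm:four} twice with $T=4|t|$. The times $(-t,0,t,0)$ and observables $(A,A,B,B)$ give $\langle A(t)^2B^2\rangle$, with
\[
M=\varphi(t)^2\langle A^2B^2\rangle+\big[1-\varphi(t)^2\big]\langle A^2\rangle\langle B^2\rangle .
\]
The times $(-t,t,-t,t)$ and observables $(A,B,A,B)$ give $\langle A(t)BA(t)B\rangle$, with
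\[
M=\varphi(t)^4\langle ABAB\rangle+2\varphi(t)^2\big[\varphi(2t)-\varphi(t)^2\big]\langle AB\rangle^2 .
\]
In both cases the error is $N^{-1}\tn{A}_T^2\,\tn{B}_T^2\lesssim\mathcal E$. Subtracting gives \eqref{eq:main}. \qed

\section{Time-domain strategy: Proof of Theorem \ref{thm:four}}\label{sec:strategy}

By homogeneity we may assume $\tn{A_j}_T=1$ for all $j$. Fix $\xi\in(0,1/10)$ and put
\[
\delta:=N^{-1/2+\xi},\qquad \eps:=N\delta^4=N^{-1+4\xi},\qquad\text{so that}\quad N^{-1}\le\delta^2\le\eps .
\]
Since $\xi$ is arbitrary, it suffices to show that the left side of \eqref{eq:four} is $\OO_\prec(\eps)$. We first reduce to the case
\begin{equation}\label{eq:standing}
\delta T\le N^{-\xi}\qquad\text{and}\qquad |w_{ab}|\le\delta/2\quad\text{for all }a,b .
\end{equation}
If the first condition fails, then $T^{-2}\le\eps$. The trace in \eqref{eq:four} and $M$ are both of order at most $\prod_j\|A_j\|_4\le T^{-2}$, so there is nothing to prove.

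For the second condition, replace $w_{ab}$ by $w_{ab}\bm 1(|w_{ab}|\le N^{-1/2+\xi/2})$, subtract the mean, and rescale the off-diagonal entries to variance $1/N$. By the moment bounds, the subtracted means are $\OO(N^{-10})$ and the scale factors are $1+\OO(N^{-10})$. The new matrix $\widetilde W$ satisfies Assumption~\ref{ass} and has entries bounded by $\delta/2$. With very high probability no entry is cut off, and then $\|W-\widetilde W\|\le N^{-2}$. Since $\|\ee^{\ii tW}-\ee^{\ii t\widetilde W}\|\le|t|\,\|W-\widetilde W\|$, the trace in \eqref{eq:four} changes by at most $N^{-2}T\prod_j\|A_j\|_8\le N^{-2}$. We therefore assume \eqref{eq:standing} for the rest of the paper.

A \emph{chain} of length $k\in\{1,2,3,4\}$ is a product
\[
X=X(W)=U(t_1)A_1\cdots U(t_k)A_k,\qquad \sum_j|t_j|\le T,
\]
where the $A_j$ are deterministic and traceless with $\tn{A_j}_T\le1$. By H\"older's inequality and \eqref{eq:interp}, with $p=2k$ and $p=k$ respectively,
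\begin{equation}\label{eq:apriori}
|\langle X\rangle|\le\|X\|_2\le T^{-1},\qquad\text{and}\qquad|\langle X\rangle|\le T^{-2}\quad\text{if }k\ge2 .
\end{equation}
By Duhamel's formula, the derivative of $X(W)$ in the direction $\Delta\in\C^{N\times N}$ is
\begin{equation}\label{eq:derivative}
X^{(1)}[\Delta]=\ii\sum_{j=1}^k\int_0^{t_j}P_j(r)\,\Delta\,Q_j(r)\,\dd r,\qquad
\begin{aligned}
P_j(r)&:=U(t_1)A_1\cdots U(t_{j-1})A_{j-1}U(r),\\
Q_j(r)&:=U(t_j-r)A_j\cdots U(t_k)A_k,
\end{aligned}
\end{equation}
where $P_1(r)=U(r)$.

The proof has three steps, carried out in Sections~\ref{sec:decay}--\ref{sec:resample}. The first concerns the propagator alone. Let
\[
\nu(s):=\max_{a,b}|U(s)_{ab}|=\nu(-s),\qquad\Lambda:=1+\int_0^T\nu(s)\,\dd s .
\]

\begin{proposition}[Step 1: Decay of the propagator]\label{prop:decay}
For every fixed $p$ we have $\|\Lambda\|_{L^p}\lesssim1$.
\end{proposition}

The second step holds for every realisation of $W$.

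\begin{proposition}[Step 2: Changing one entry]\label{prop:dyson}
For each $(a,b)\in[N]^2$ let $\Delta^{ab}$ be a Hermitian matrix that vanishes outside the positions $(a,b)$ and $(b,a)$ and has entries bounded by $\delta$. Then every chain satisfies
\begin{align}
\sum_{a,b}\big|\langle X(W+\Delta^{ab})\rangle-\langle X\rangle\big|^2&\lesssim\delta^4\Lambda^4,\label{eq:D1}\\
\frac1{N^2}\sum_{a,b}\Big|\Big(X(W+\Delta^{ab})-X-X^{(1)}[\Delta^{ab}]\Big)_{ba}\Big|&\lesssim\delta^3\Lambda^3,\label{eq:D2}\\
\frac1{N^2}\sum_{a,b}\big|X^{(1)}[E^{ab}]_{ba}\big|&\le\frac1N .\label{eq:D3}
\end{align}
\end{proposition}

The third step applies these bounds to a resampled entry.

\begin{proposition}[Step 3: Concentration and loop equation]\label{prop:loop}
For every chain and every fixed $p\ge2$,
\begin{gather}
\big\|\langle X\rangle-\E\langle X\rangle\big\|_{L^p}\lesssim\eps,\label{eq:conc}\\
\E\langle WX\rangle=\ii\sum_{j=1}^k\int_0^{t_j}\E\big[\langle P_j(r)\rangle\langle Q_j(r)\rangle\big]\,\dd r+\OO(\eps).\label{eq:loop}
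\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By \eqref{eq:conc} and Markov's inequality, it remains to show that $\E\langle X\rangle=M+\OO(\eps)$ for $k=4$.

Consider first a chain of any length. For $s$ between $0$ and $t_1$, let $X_s$ be the chain with $t_1$ replaced by $s$. Put $f(s):=\E\langle X_s\rangle$ and $\Sigma:=\sup_s\|\langle X_s\rangle\|_{L^2}$. We apply \eqref{eq:loop} to $f'(s)=\ii\E\langle WX_s\rangle$ and obtain
\[
f'(s)=-\int_0^s\E\big[\langle U(r)\rangle\langle X_{s-r}\rangle\big]\,\dd r-\sum_{j=2}^kh_j(s)+\OO(\eps),
\]
where, by cyclicity of the trace,
\begin{equation}\label{eq:h}
h_j(s):=\int_0^{t_j}\E\Big[\big\langle U(s+r)A_1\cdots A_{j-1}\big\rangle\big\langle U(t_j-r)A_j\cdots A_k\big\rangle\Big]\,\dd r .
\end{equation}
The two products in \eqref{eq:h} are again chains, of lengths $j-1$ and $k-j+1$, because their total times do not exceed $T$.

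From \eqref{eq:rigid} and the deterministic bound $\theta\le\|W\|+2\le N$ we get $\|\theta\|_{L^2}\lesssim\delta^2$. Replacing $\langle U(r)\rangle$ by $\varphi(r)$ therefore turns the first integral into $(\varphi*f)(s)+\OO(\delta^2T^2\Sigma)$. Now \eqref{eq:volterra} and $\varphi\in L^1$ give
\begin{equation}\label{eq:recursion}
\E\langle X\rangle=\varphi(t_1)\,\E\langle X_0\rangle-\sum_{j=2}^k(\varphi*h_j)(t_1)+\OO\big(\eps+\delta^2T^2\Sigma\big).
\end{equation}
For $k\ge2$ the error is $\OO(\eps)$ by \eqref{eq:apriori}. We use this recursion for $k=1$, $2$ and $4$.

\smallskip\noindent\emph{Length one.} Here $\langle X_0\rangle=\langle A_1\rangle=0$ and the sum is empty. By \eqref{eq:recursion} and \eqref{eq:conc}, the finite quantity $\Sigma_*:=\sup_{|s|\le T}\|\langle U(s)A_1\rangle\|_{L^2}$ satisfies $\Sigma_*\lesssim\eps+\delta^2T^2\Sigma_*$. As $\delta T\le N^{-\xi}$, we conclude that $\Sigma_*\lesssim\eps$.

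For a chain of length $k\ge2$, this shows that $h_2$ and $h_k$ are $\OO(\eps)$. Indeed, one factor in \eqref{eq:h} then has length one, the other is at most $1/T$ by \eqref{eq:apriori}, and $|t_j|\le T$.

\smallskip\noindent\emph{Length two.} By \eqref{eq:recursion}, setting $t_1$ to zero produces a factor $\varphi_1$, up to $\OO(\eps)$. By cyclicity the same applies to $t_2$. Together with \eqref{eq:conc}, this gives
\begin{equation}\label{eq:two}
\big\|\langle U(t_1)A_1U(t_2)A_2\rangle-\varphi_1\varphi_2\langle A_1A_2\rangle\big\|_{L^2}\lesssim\eps .
\end{equation}

\smallskip\noindent\emph{Length four.} Only $h_3$ remains. We apply \eqref{eq:two} to its two factors. Both factors and their approximations are at most $1/T$, so
\[
h_3(s)=q_{t_3}(s)\,\varphi_2\varphi_4\langle A_1A_2\rangle\langle A_3A_4\rangle+\OO(\eps).
\]
Write $F(t_1,t_2,t_3,t_4):=\E\langle X\rangle$. Then \eqref{eq:recursion} and Lemma~\ref{lem:volterra} yield
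\[
F(t_1,t_2,t_3,t_4)=\varphi_1F(0,t_2,t_3,t_4)+\psi(t_1,t_3)\varphi_2\varphi_4\langle A_1A_2\rangle\langle A_3A_4\rangle+\OO(\eps).
\]
We apply the cyclic shifts of this identity to $t_2$, $t_3$ and $t_4$ in turn. Since $\psi(\cdot,0)=0$, they give
\begin{align*}
F(0,t_2,t_3,t_4)&=\varphi_2F(0,0,t_3,t_4)+\psi(t_2,t_4)\varphi_3\langle A_2A_3\rangle\langle A_4A_1\rangle+\OO(\eps),\\
F(0,0,t_3,t_4)&=\varphi_3\varphi_4\langle A_1A_2A_3A_4\rangle+\OO(\eps).
\end{align*}
Hence $\E\langle X\rangle=M+\OO(\eps)$.
\end{proof}

\section{Decay of the propagator: Proof of Proposition \ref{prop:decay}}\label{sec:decay}

We use the time-dependent form of the Schur complement formula, familiar from the Weisskopf--Wigner theory of decay. Fix $a\in[N]$. Let $H$ be $W$ with row and column $a$ removed, and let $\bm v=(w_{ba})_{b\ne a}$, which is independent of $H$. Split the column $U(s)\bm e_a$ into $u(s):=U(s)_{aa}$ and $\bm z(s):=(U(s)_{ba})_{b\ne a}$. Then
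\[
u'=\ii w_{aa}u+\ii\bm v^*\bm z,\qquad\bm z'=\ii u\bm v+\ii H\bm z,\qquad u(0)=1,\quad\bm z(0)=0 .
\]
Solving for $\bm z$ gives
\begin{equation}\label{eq:schur}
\bm z(s)=\ii\int_0^su(r)\,\ee^{\ii(s-r)H}\bm v\,\dd r,\qquad u'=\ii w_{aa}u-K*u,\qquad K(s):=\bm v^*\ee^{\ii sH}\bm v .
\end{equation}

We claim that with very high probability, simultaneously for all $a$ and all $s\in[0,T]$,
\begin{equation}\label{eq:event}
|K(s)-\varphi(s)|\le\delta,\qquad\max_{b}\big|(\ee^{\ii sH}\bm v)_b\big|\le\delta .
\end{equation}
For fixed $s$, the bounds \eqref{eq:ldp}, applied conditionally on $H$, show that $K(s)-N^{-1}\Tr\ee^{\ii sH}$ and $(\ee^{\ii sH}\bm v)_b$ are $\OO_\prec(N^{-1/2})$, and that $\|\bm v\|\prec1$. The matrix $W-(0\oplus H)$ has unnormalised trace norm at most $|w_{aa}|+2\|\bm v\|$. Duhamel's formula, \eqref{eq:rigid} and $T\le\sqrt N$ thus give
\[
\big|N^{-1}\Tr\ee^{\ii sH}-\varphi(s)\big|\le\frac{1+T(|w_{aa}|+2\|\bm v\|)}{N}+T\theta\prec N^{-1/2}.
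\]
By \eqref{eq:standing}, the functions in \eqref{eq:event} are $N^2$-Lipschitz in $s$. A union bound over $a$, $b$ and a grid of mesh $N^{-3}$ proves the claim.

On the event \eqref{eq:event}, put $I:=\int_0^T|u|$. By \eqref{eq:schur} and $|u|\le1$, we have $|u'+\varphi*u|\le\delta(1+I)$ on $[0,T]$. So \eqref{eq:volterra} gives
\[
|u(s)-\varphi(s)|\lesssim\delta(1+I),\qquad0\le s\le T .
\]
Integrating, we find $I\lesssim1+\delta T(1+I)$, and hence $I\lesssim1$. Therefore $|u(s)-\varphi(s)|\lesssim\delta$, and \eqref{eq:schur} bounds each entry of $\bm z(s)$ by $\delta I\lesssim\delta$. This holds for all $a$, so $\nu(s)\lesssim|\varphi(s)|+\delta$ and $\Lambda\lesssim1$. Outside the event \eqref{eq:event} we still have $\Lambda\le1+T\le N$, which contributes negligibly to any fixed moment. \qed

\section{Dyson series: Proof of Proposition \ref{prop:dyson}}\label{sec:dyson}

\subsection{Cutting a chain into pieces}
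For a time $t$ of sign $\sigma$, iterating Duhamel's formula gives the convergent series
\[
\ee^{\ii t(W+\Delta)}=\sum_{n\ge0}(\ii\sigma)^n\int_{0<s_1<\dots<s_n<|t|}U(\sigma s_1)\,\Delta\,U(\sigma(s_2-s_1))\cdots\Delta\,U(\sigma(|t|-s_n))\,\dd\bm s .
\]
We multiply these series for the $k$ propagators of a chain. To describe the result, lay intervals of lengths $|t_1|,\dots,|t_k|$ end to end, so that they fill $[0,L]$ with $L\le T$, and place $A_j$ at the right end of the $j$-th interval. Points $0<s_1<\dots<s_n<L$ cut the chain into \emph{pieces}, $X=Y_0Y_1\cdots Y_n$, and
\begin{equation}\label{eq:dyson}
X(W+\Delta)=X+\sum_{n\ge1}X^{(n)}[\Delta],\qquad X^{(n)}[\Delta]=\int_{0<s_1<\dots<s_n<L}\omega(\bm s)\,Y_0\Delta Y_1\cdots\Delta Y_n\,\dd\bm s,
\end{equation}
with $|\omega(\bm s)|=1$. For $n=1$ this is \eqref{eq:derivative}.

The pieces are products of propagators and observables, and they do not depend on $\Delta$. The last piece $Y_n$ always contains $A_k$. If a piece $Y_j$ contains no observable, then $j<n$ and $Y_j=U(\pm r_j)$, where $r_j:=s_{j+1}-s_j$ and $s_0:=0$. We assign to the pieces the weights
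\[
\mu_j:=T^{-1}+\nu(r_j)\quad(0\le j<n),\qquad\mu_n:=T^{-1}.
\]
The gaps $(r_0,\dots,r_{n-1})$ range over a subset of $[0,T]^n$, and $\int_0^T\mu_j\,\dd r_j=\Lambda\ge1$ for $j<n$. Hence
\begin{equation}\label{eq:integrate}
\int\prod_{j\in J}\mu_j\,\dd\bm s\le\Lambda^{|J|}\,T^{n-|J|},\qquad J\subset\{0,\dots,n\}.
\end{equation}
Thus each weight compensates one time integral. To produce the weights, we bound an entry of $Y_j$ by a function of only one of its two indices:
\[
y_j(a):=\max_c\max\big\{|(Y_j)_{ac}|,|(Y_j)_{ca}|\big\},\qquad y_S:=\prod_{j\in S}y_j .
\]

\begin{lemma}[Groups of pieces]\label{lem:pieces}
Let $S\subset\{0,\dots,n\}$. Then
\begin{equation}\label{eq:group}
\|y_S\|_{2,\av}\le\sqrt2\,\mu_j\qquad\text{for every }j\in S .
\end{equation}
If some piece indexed by $S$ contains an observable, then also
\begin{equation}\label{eq:HS}
\prod_{j\in S}\|Y_j\|_2\le T^{-1}.
\end{equation}
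Both bounds remain true if $Y_0$ is deleted and $Y_n$ is replaced by $Y_nY_0$.
\end{lemma}

\begin{proof}
A piece without observables has $y_j\le\nu(r_j)\le1$ and $\|Y_j\|_2=1$. This proves \eqref{eq:group} if all pieces in $S$ are of this kind. Otherwise we may discard such pieces, and it suffices to prove \eqref{eq:HS} and $\|y_S\|_{2,\av}\le\sqrt2/T$ for the rest.

So let $Y_j$ contain $k_j\ge1$ observables, and put $m:=\sum_{j\in S}k_j\le4$ and $p_j:=2m/k_j\ge2$. By H\"older's inequality and \eqref{eq:interp} with $p=2m$,
\[
\|Y_j\|_2\le\|Y_j\|_{p_j}\le T^{-k_j/m},
\]
which gives \eqref{eq:HS}. Next, $y_j(a)^2\le\max\{(Y_jY_j^*)_{aa},(Y_j^*Y_j)_{aa}\}$, and Jensen's inequality gives $(Q_{aa})^{p/2}\le(Q^{p/2})_{aa}$ for $Q\ge0$ and $p\ge2$. Hence every piece satisfies
\begin{equation}\label{eq:rows}
\|y_j\|_{p,\av}\le2^{1/p}\|Y_j\|_p,\qquad p\ge2 .
\end{equation}
Since $\sum_j1/p_j=1/2$, we conclude that $\|y_S\|_{2,\av}\le\prod_j\|y_j\|_{p_j,\av}\le\sqrt2/T$. The same proof applies with $Y_nY_0$ as the last piece, since the total number of observables is unchanged.
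\end{proof}

\subsection{Averaging over the position of the entry}
Write $\Delta^{ab}=\alpha E^{ab}+\beta E^{ba}$ with $|\alpha|,|\beta|\le\delta$. Then $X^{(n)}[\Delta^{ab}]$ splits into $2^n$ terms with coefficients at most $\delta^n$. In each term the $i$-th insertion is $E^{c_id_i}$, where $(c_i,d_i)$ stands for either $(a,b)$ or $(b,a)$. We fix this pattern and the times $\bm s$, and average over all $(a,b)\in[N]^2$, including the diagonal. Afterwards we integrate over $\bm s$ using Minkowski's inequality. Under the average, $a$ and $b$ are independent, so
\begin{equation}\label{eq:factor}
\|y_S(a)\,y_{S'}(b)\|_{2,\av}=\|y_S\|_{2,\av}\|y_{S'}\|_{2,\av}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:D1}]
The left side equals $\|\sum_{n\ge1}\Tr X^{(n)}[\Delta^{ab}]\|_{2,\av}^2$. By cyclicity we absorb $Y_0$ into the last piece and write $Y_n$ for $Y_nY_0$. The terms to be averaged are then
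\[
(Y_1)_{d_1c_2}(Y_2)_{d_2c_3}\cdots(Y_n)_{d_nc_1}.
\]
For $n=1$ this is $(Y_1)_{ab}$ or $(Y_1)_{ba}$. By \eqref{eq:offdiag} and \eqref{eq:HS},
\[
\|\Tr X^{(1)}[\Delta^{ab}]\|_{2,\av}\le2\delta\cdot T\cdot N^{-1/2}T^{-1}\le2\delta^2 .
\]
For $n\ge2$, bound the last factor by $y_n(c_1)$ and the $j$-th factor, $j<n$, by $y_j(d_j)$. The product is then at most $y_S(c_1)y_{S'}(d_1)$ for a partition $\{1,\dots,n\}=S\cup S'$ with $n\in S$ and $1\in S'$. By \eqref{eq:factor} and \eqref{eq:group}, its $\|\cdot\|_{2,\av}$ norm is at most $2\mu_1\mu_n$. Now \eqref{eq:integrate} gives
\[
\|\Tr X^{(n)}[\Delta^{ab}]\|_{2,\av}\le2(2\delta)^n\Lambda^2T^{n-2}.
\]
Since $2\delta T\le1/2$, the sum over $n\ge1$ is $\OO(\delta^2\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:D2}]
We have to bound $\sum_{n\ge2}\|X^{(n)}[\Delta^{ab}]_{ba}\|_{1,\av}$. The terms to be averaged are now
\[
(Y_0)_{bc_1}(Y_1)_{d_1c_2}\cdots(Y_n)_{d_na}.
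\]
Let first $n\ge3$. Bound the first factor by $y_0(b)$, the last by $y_n(a)$, and the others by $y_j(d_j)$. The product is at most $y_1(d_1)\,y_S(a)\,y_{S'}(b)$ for a partition $\{0,2,\dots,n\}=S\cup S'$ with $n\in S$ and $0\in S'$. By Cauchy--Schwarz, \eqref{eq:factor} and \eqref{eq:group}, its average is at most
\[
\|y_1\|_{2,\av}\|y_S\|_{2,\av}\|y_{S'}\|_{2,\av}\le3\mu_0\mu_1\mu_n .
\]
So the $n$-th order contributes at most $3(2\delta)^n\Lambda^3T^{n-3}$ by \eqref{eq:integrate}. The sum over $n\ge3$ is $\OO(\delta^3\Lambda^3)$.

For $n=2$ the four terms are
\[
(Y_0)_{ba}(Y_1)_{ba}(Y_2)_{ba},\quad(Y_0)_{ba}(Y_1)_{bb}(Y_2)_{aa},\quad(Y_0)_{bb}(Y_1)_{aa}(Y_2)_{ba},\quad(Y_0)_{bb}(Y_1)_{ab}(Y_2)_{aa}.
\]
Each is bounded by $|(Y_i)_{ab}|\,y_j(a)y_l(b)$ or by $|(Y_i)_{ba}|\,y_j(a)y_l(b)$, with $\{i,j,l\}=\{0,1,2\}$. By Cauchy--Schwarz, \eqref{eq:offdiag} and \eqref{eq:factor}, its average is at most
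\[
N^{-1/2}\|Y_i\|_2\|y_j\|_{2,\av}\|y_l\|_{2,\av}\le2\delta\mu_j\mu_l .
\]
Here we used \eqref{eq:group} for $y_l$, and the bound $\|Y_i\|_2\|y_j\|_{2,\av}\le\sqrt2\mu_j$. The latter is \eqref{eq:group} if $Y_i$ contains no observable, and follows from \eqref{eq:rows} and \eqref{eq:HS} otherwise. By \eqref{eq:integrate}, the second order contributes $\OO(\delta^3\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:D3}]
We have $(Y_0E^{ab}Y_1)_{ba}=(Y_0)_{ba}(Y_1)_{ba}$. By Cauchy--Schwarz, \eqref{eq:offdiag} and \eqref{eq:HS}, the average of its modulus is at most $N^{-1}\|Y_0\|_2\|Y_1\|_2\le(NT)^{-1}$. The time integral has length at most $T$.
\end{proof}

\section{Resampling: Proof of Proposition \ref{prop:loop}}\label{sec:resample}

Let $W'$ be an independent copy of $W$, and let $\E'$ be the expectation over $W'$. Let $\Delta^{ab}$ agree with $W'-W$ at the positions $(a,b)$ and $(b,a)$ and vanish elsewhere. Thus $W+\Delta^{ab}$ is $W$ with one independent entry resampled. By \eqref{eq:standing}, Proposition~\ref{prop:dyson} applies to these matrices.

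Combining \eqref{eq:ES}, \eqref{eq:D1} and Proposition~\ref{prop:decay}, we get
\[
\big\|\langle X\rangle-\E\langle X\rangle\big\|_{L^p}\lesssim\delta^2\|\Lambda^2\|_{L^p}\lesssim\eps,
\]
which is \eqref{eq:conc}.

The matrix $W+\Delta^{ab}$ has the same law as $W$, and its $(a,b)$ entry is $w'_{ab}$. Therefore
\begin{equation}\label{eq:stein}
\begin{split}
\E\langle WX\rangle&=\frac1N\sum_{a,b}\E\big[w'_{ab}\,X(W+\Delta^{ab})_{ba}\big]\\
&=\frac1N\sum_{a,b}\E\big[w'_{ab}\,X^{(1)}[\Delta^{ab}]_{ba}\big]+\OO\big(N\delta^4\,\E\Lambda^3\big).
\end{split}
\end{equation}
In the second line we used $\E[w'_{ab}X_{ba}]=0$, the bound $|w'_{ab}|\le\delta$, and \eqref{eq:D2}. The error is $\OO(\eps)$ by Proposition~\ref{prop:decay}. The map $X^{(1)}$ is linear and does not depend on $W'$, and
\[
\E'\big[w'_{ab}\Delta^{ab}\big]=\frac1N\big(E^{ba}+\sigma_{ab}E^{ab}\big),\qquad\sigma_{ab}:=N\E w_{ab}^2-\bm 1(a=b)=\OO(1).
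\]
By \eqref{eq:D3}, the terms with $\sigma_{ab}$ contribute $\OO(1/N)$ to \eqref{eq:stein}. For the remaining terms we insert \eqref{eq:derivative} and use
\[
\frac1{N^2}\sum_{a,b}(PE^{ba}Q)_{ba}=\frac1{N^2}\sum_{a,b}P_{bb}Q_{aa}=\langle P\rangle\langle Q\rangle .
\]
This gives \eqref{eq:loop} and completes the proof of Theorems~\ref{thm:four} and~\ref{thm:otoc}. \qed

\end{document}
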